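\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\assumption}[2]{\medskip\noindent\emph{Assumption} #1:\\[1mm]
\fbox{\begin{minipage}{0.97\linewidth}#2\end{minipage}}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[A short proof for typical distances in ultrasmall networks]
{A short proof of the lower bound for typical distances in ultrasmall random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small {\bf Abstract:}}
Dereich, M\"onch and M\"orters showed that two random vertices of a preferential attachment network with $N$ vertices and power-law exponent $\tau\in(2,3)$ are at distance at least $(4+o(1))\frac{\log\log N}{-\log(\tau-2)}$. We give a short proof of their general theorem, including its bounded error term, from one inequality for a truncated power function. The proof also gives a doubly exponential estimate for the lower tail of the distance, and it applies to configuration models after a change of exponents.
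\end{quote}

{\footnotesize
\noindent\emph{MSc Classification:} Primary 05C80 Secondary 60C05, 90B15.
}

\section{Introduction}

In a scale-free network with power-law exponent $\tau\in(2,3)$, typical distances grow only like $\log\log N$ in the number $N$ of vertices. The constant in front depends on how the network is built. For models of configuration type it is $2/|\log(\tau-2)|$, see Chung and Lu~\cite{CL03}, Norros and Reittu~\cite{NR06} and van der Hofstad et al.~\cite{HHZ07}. For preferential attachment models, Dommers et al.~\cite{DHH10} obtained an upper bound with twice this constant, and Dereich, M\"onch and M\"orters~\cite{DMM12} proved the matching lower bound. Their theorem assumes nothing but an upper bound on the probability that a given path is present. The purpose of this note is to give a simpler proof of it.
\medskip

The proof in~\cite{DMM12} is a \emph{truncated first moment} argument, which counts paths whose $k$th vertex has an index above a threshold $\ell_k$. The expected number of such paths ending in $m$ is bounded by an expression $\alpha_k m^{-\gamma}+\beta_k m^{\gamma-1}$. The coefficients obey a coupled recursion with logarithmic factors, and the thresholds are defined in terms of the coefficients. One then has to extract the decay of $(\ell_k)$ from a nonlinear second order inequality, and to return to the coefficients to control the paths that respect all thresholds. Jorritsma and Komj\'athy~\cite{JK20, JK22} use and extend this recursion in their work on weighted and evolving distances. Related path counting appears in Caravenna et al.~\cite{CGH19} for diameters and in Gracar et al.~\cite{GGM22} for spatial graphs. See van der Hofstad~\cite[Chapter~8]{H24} for a textbook account of the subject.
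\medskip

We keep the truncation of~\cite{DMM12}, but we do not estimate where the paths end. Instead we give a path of length $k$ ending in $m$ the \emph{score}
$$1\wedge(\ell_k/m)^{\beta},\qquad \beta=\sqrt{\gamma(1-\gamma)},$$
with thresholds given by an explicit formula. Two elementary integrals show that the total weighted score is at least halved in every step. The resulting geometric series bounds both the paths that cross a threshold and those that do not. There is no coupled recursion to solve, and no logarithmic factor appears.
\medskip

Bounding a positive kernel by a test function is a classical device, familiar from Schur's test and from Lyapunov functions for Markov chains. Jacob, Linker and M\"orters~\cite{JLM19} use score functions with the same kernels to study the contact process. What we add is the choice of a score, moving with the thresholds, that gives the sharp distance bound in a single step.
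\medskip

Section~2 states the results and motivates the choice of score. Section~3 contains two examples, the second of which shows that the tail estimate has the right order. The proofs are in Section~4. They use neither Section~3 nor any result from the literature.

\section{Main results}

For each $N$ let $\cG_N$ be a random graph on $[N]=\{1,\ldots,N\}$, with adjacency relation $\leftrightarrow$ and graph distance $d_N$. Throughout, $V$ and $W$ are uniform on $[N]$, independent of each other and of the graph. We fix $\frac12<\gamma<1$ and write
$$\theta:=\frac{\gamma}{1-\gamma}>1.$$
In applications $\gamma=1/(\tau-1)$, so that $\log\theta=-\log(\tau-2)$. Both hypotheses of~\cite{DMM12} ask that, for all $N$, $k$ and distinct $v_0,\ldots,v_k\in[N]$,
\begin{equation}\label{path}
\P\{v_0\leftrightarrow v_1\leftrightarrow\cdots\leftrightarrow v_k\}\le p(v_0,\ldots,v_k):=\prod_{i=1}^k p(v_{i-1},v_i),
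\end{equation}
where $p$ is a symmetric kernel and the empty product is one. The first hypothesis describes preferential attachment models.

\assumption{$\mathrm{PA}(\gamma)$}{For some $\kappa>0$, the bound \eqref{path} holds with
$$p(m,n)=\kappa\,(m\wedge n)^{-\gamma}(m\vee n)^{\gamma-1}.$$}

\begin{theorem}\label{thm:PA}
Under Assumption $\mathrm{PA}(\gamma)$ there are $c,C>0$, depending only on $\gamma$ and $\kappa$, such that for all $N\ge2$ and $r\in\mathbb R$,
$$\P\Big\{d_N(V,W)\le 4\,\frac{\log\log N}{\log\theta}-r\Big\}\le C\exp\big(-c\,\theta^{r/4}\big).$$
\end{theorem}

As the right hand side does not depend on $N$ and vanishes for $r\to\infty$, we recover \cite[Theorem~1]{DMM12}, which states that with high probability
$$d_N(V,W)\ge 4\,\frac{\log\log N}{\log\theta}+\mathcal O(1).$$
Here, as in the proof given in~\cite{DMM12}, the term $\mathcal O(1)$ is bounded in probability: for each prescribed error probability it can be taken to be a constant. Proposition~\ref{prop:sharp} below shows that this dependence on the error probability cannot be removed.
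\medskip

The second hypothesis describes configuration models, and the corresponding result contains \cite[Theorem~2]{DMM12}.

\assumption{$\mathrm{CM}(\gamma)$}{For some $\kappa>0$, the bound \eqref{path} holds with
$$p(m,n)=\kappa\,m^{-\gamma}n^{-\gamma}N^{2\gamma-1}.$$}

\begin{theorem}\label{thm:CM}
Under Assumption $\mathrm{CM}(\gamma)$ there are $c,C>0$, depending only on $\gamma$ and $\kappa$, such that for all $N\ge2$ and $r\in\mathbb R$,
$$\P\Big\{d_N(V,W)\le 2\,\frac{\log\log N}{\log\theta}-r\Big\}\le C\exp\big(-c\,\theta^{r/2}\big).$$
\end{theorem}

We briefly explain where the exponents come from. Suppose that the thresholds satisfy $\ell_{k+1}/N\approx(\ell_k/N)^\rho$. They then stay above $\sqrt N$ for about $\log\log N/\log\rho$ steps from each end of a path, so we want $\rho$ to be small. Take the score $1\wedge(\ell_k/m)^\beta$ with $1-\gamma<\beta<\gamma$. Under $\mathrm{PA}(\gamma)$, steps to older vertices do not increase the total score if $\rho(1-\gamma)\ge\beta$, and steps to younger vertices do not increase it if $\rho\beta\ge\gamma$. The smallest $\rho$ meeting both conditions is $\sqrt\theta$, attained when $\beta$ is the geometric mean of $\gamma$ and $1-\gamma$. Under $\mathrm{CM}(\gamma)$ the kernel suggests $\beta=\gamma$, and the first condition leads to $\rho=\theta$. This accounts for the factor of two between the theorems.

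\section{Examples}

\begin{example}[Preferential attachment with fixed outdegree]
Let each new vertex send $\mathfrak m\ge2$ edges to vertices chosen with probability proportional to their degree plus $a$, where $-\mathfrak m<a<0$. See \cite[Example~1]{DMM12} for the precise definition, and for the verification of $\mathrm{PA}(\gamma)$ with $\gamma=(2+a/\mathfrak m)^{-1}$. Theorem~\ref{thm:PA} therefore applies with $\theta=(1+a/\mathfrak m)^{-1}$, and its leading term agrees with the upper bound of~\cite{DHH10}.
\end{example}

\begin{example}[Independent edges]\label{ex:ind}
Join each pair $m<n$ independently with probability $m^{-\gamma}n^{\gamma-1}$. Then $\mathrm{PA}(\gamma)$ holds with $\kappa=1$. In this model the estimate of Theorem~\ref{thm:PA} can be reversed, up to the values of the constants. To see this we pass from old vertices to still older ones through young intermediate vertices, as in~\cite{DHH10}.
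\end{example}

\begin{prop}\label{prop:sharp}
In Example~\ref{ex:ind}, for every sufficiently large integer $J$,
$$\liminf_{N\to\infty}\P\Big\{d_N(V,W)\le 4\,\frac{\log\log N}{\log\theta}-4(J-1)\Big\}\ge\tfrac12\exp\big(-4\theta^{J}\big).$$
\end{prop}

\begin{proof}
Put $t_j=\exp(-\theta^j-j)$, $a_j=\lceil Nt_j\rceil$ and $L=\lceil\log\log N/\log\theta\rceil$, so that $a_L=1$. For $J\ge3$ and large $N$ we have $a_J\le N/2$, and we can choose disjoint sets $Y_J,\ldots,Y_{L-1}$ of vertices in $(N/2,N]$ with $|Y_j|\ge N/(2j^2)$.

Let $J\le j<L$ and $a_{j+1}<m\le a_j$, which implies $m\le2Nt_j$. A vertex $u\in Y_j$ is adjacent to $m$ with probability at least $t_j^{-\gamma}/(2N)$. Independently, it has a neighbour in $[a_{j+1}]$ with probability at least $1-\exp(-t_{j+1}^{1-\gamma})\ge t_{j+1}^{1-\gamma}/2$. Since $t_j^{-\gamma}t_{j+1}^{1-\gamma}\ge e^{(2\gamma-1)j-1}$, the probability that no $u\in Y_j$ has both properties is at most
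$$q_j:=\exp\big(-e^{(2\gamma-1)j-1}/(8j^2)\big).$$
Take $J$ so large that $\sum_{j\ge J}q_j\le\frac14$ and $\theta^J\ge J$. Starting from $v\in[a_J]$, at stage $j=J,\ldots,L-1$ we try to move to $[a_{j+1}]$ through $Y_j$, unless we are there already. Different stages inspect disjoint sets of edges, so $d_N(v,1)\le2(L-J)$ with probability at least $\frac34$. Hence any two given vertices of $[a_J]$ are within distance $4(L-J)$ with probability at least $\frac12$. Finally, $\P\{V,W\in[a_J]\}\ge t_J^2\ge\exp(-4\theta^J)$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:PA}}

Let $\beta=\sqrt{\gamma(1-\gamma)}$ and $\rho=\sqrt\theta$, so that
\begin{equation}\label{exponents}
1-\gamma<\beta<\tfrac12<\gamma,\qquad \rho(1-\gamma)=\beta,\qquad \rho\beta=\gamma.
\end{equation}
Fix $N\ge2$ and an integer $\delta\ge0$, and define $\eps\in(0,1)$ by $\eps^{\rho^\delta}=N^{-1/2}$. With a constant $A\ge1$ to be chosen, define thresholds and scores by
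\begin{equation}\label{score}
\ell_k:=AN\eps^{\rho^k},\qquad f_k(m):=1\wedge(\ell_k/m)^\beta\qquad\mbox{for }k\ge0.
\end{equation}
Note that $\ell_{k+1}/N=A^{1-\rho}(\ell_k/N)^\rho$, and that $\ell_k\ge\sqrt N$ for $k\le\delta$.

\begin{lemma}\label{lem:half}
One can choose $A$, depending only on $\gamma$ and $\kappa$, such that
\begin{equation}\label{half}
\sum_{n=1}^N p(m,n)f_{k+1}(n)\le\tfrac12 f_k(m)\qquad\mbox{whenever }\ell_k<m\le N.
\end{equation}
\end{lemma}

\begin{proof}
We use $p(m,n)\le\kappa m^{\gamma-1}n^{-\gamma}+\kappa m^{-\gamma}n^{\gamma-1}$ and compare sums of decreasing functions with integrals. For a constant $K=K(\gamma)$,
\begin{align}
\sum_{n=1}^N n^{-\gamma}f_{k+1}(n)&\le\int_0^\infty x^{-\gamma}\big(1\wedge(\ell_{k+1}/x)^\beta\big)\,dx\le K\ell_{k+1}^{1-\gamma},\label{older}\\
\sum_{n=1}^N n^{\gamma-1}f_{k+1}(n)&\le\int_0^N x^{\gamma-1}(\ell_{k+1}/x)^\beta\,dx\le KN^{\gamma-\beta}\ell_{k+1}^{\beta},\notag
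\end{align}
where the first integral converges because $\beta>1-\gamma$, and the second because $\beta<\gamma$. By~\eqref{exponents}, the left hand side of~\eqref{half} is therefore at most $\kappa K$ times
\begin{align*}
\Big(\frac Nm\Big)^{1-\gamma}\Big(\frac{\ell_{k+1}}N\Big)^{1-\gamma}+\Big(\frac Nm\Big)^{\gamma}\Big(\frac{\ell_{k+1}}N\Big)^{\beta}
&=A^{1-\gamma-\beta}\Big(\frac Nm\Big)^{1-\gamma}\Big(\frac{\ell_k}N\Big)^{\beta}+A^{\beta-\gamma}\Big(\frac{\ell_k}m\Big)^{\gamma}\\
&\le\big(A^{1-\gamma-\beta}+A^{\beta-\gamma}\big)\Big(\frac{\ell_k}m\Big)^{\beta}.
\end{align*}
The last step uses $\ell_k<m\le N$ and $1-\gamma<\beta<\gamma$. Both powers of $A$ have negative exponents, so any large $A$ will do.
\end{proof}

Call $(v_0,\ldots,v_k)\in[N]^{k+1}$ \emph{admissible} if $v_i>\ell_i$ for all $i<k$. No condition is imposed on the last entry, and repetitions are allowed. Let
$$Z_k:=\frac1N\sum_{(v_0,\ldots,v_k)\text{ admissible}}p(v_0,\ldots,v_k)\,f_k(v_k).$$
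An admissible sequence $(v_0,\ldots,v_{k+1})$ extends an admissible sequence $(v_0,\ldots,v_k)$ with $v_k>\ell_k$. Summing over $v_{k+1}$ and applying Lemma~\ref{lem:half} gives $Z_{k+1}\le\frac12Z_k$. Hence
\begin{equation}\label{Z}
Z:=\sum_{k=0}^\infty Z_k\le2Z_0\le\frac2N\int_0^N(\ell_0/x)^\beta\,dx=\frac{2(A\eps)^\beta}{1-\beta}.
\end{equation}

Suppose now that $1\le d_N(V,W)\le2\delta+1$. Then there are $0\le i,j\le\delta$ and a path of distinct vertices
$$V=v_0\leftrightarrow\cdots\leftrightarrow v_i\leftrightarrow w_j\leftrightarrow\cdots\leftrightarrow w_0=W.$$
We distinguish two cases.
\smallskip

\emph{One of the halves crosses a threshold.} If $v_k\le\ell_k$ for some $k\le i$, take the first such $k$. Then $(v_0,\ldots,v_k)$ is admissible and $f_k(v_k)=1$. By~\eqref{path} and a union bound, the probability that such a path starts in $V$ is at most $\sum_kZ_k=Z$. The same holds for $W$.
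\smallskip

\emph{Neither half crosses a threshold.} Then both halves are admissible, and we have $v_i>\ell_i\ge\sqrt N$ and $w_j>\ell_j\ge\sqrt N$. Thus $p(v_i,w_j)\le\kappa/(v_i\wedge w_j)\le\kappa N^{-1/2}$, while $f_i(v_i)$ and $f_j(w_j)$ are at least $N^{-\beta/2}\ge N^{-1/4}$. It follows that
\begin{equation}\label{middle}
p(v_i,w_j)\le\kappa\,f_i(v_i)\,f_j(w_j).
\end{equation}
By~\eqref{path}, the probability that a given path of this kind is present and has endpoints $v_0=V$ and $w_0=W$ is therefore at most
$$\kappa\cdot\tfrac1N\,p(v_0,\ldots,v_i)f_i(v_i)\cdot\tfrac1N\,p(w_0,\ldots,w_j)f_j(w_j).$$
Summing over the two halves and over $i,j$ gives at most $\kappa Z^2$.
\smallskip

Adding $\P\{V=W\}=1/N\le\eps^\beta$ and using~\eqref{Z}, we obtain $C=C(\gamma,\kappa)$ with
\begin{equation}\label{final}
\P\{d_N(V,W)\le2\delta+1\}\le\frac1N+2Z+\kappa Z^2\le C\eps^\beta=C\exp\big(-\tfrac\beta2\,\rho^{-\delta}\log N\big).
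\end{equation}
Given $r$, let $s=2\log\log N/\log\rho-r$. If $s<0$, the event $\{d_N(V,W)\le s\}$ is empty. Otherwise take $\delta=\lfloor s/2\rfloor$. Then $\lfloor s\rfloor\le2\delta+1$ and $\rho^{-\delta}\log N\ge\rho^{r/2}$, so that~\eqref{final} yields
\begin{equation}\label{tail}
\P\Big\{d_N(V,W)\le2\,\frac{\log\log N}{\log\rho}-r\Big\}\le C\exp\big(-\tfrac\beta2\,\rho^{r/2}\big).
\end{equation}
As $\rho=\sqrt\theta$, this is Theorem~\ref{thm:PA}.\qed

\subsection{Proof of Theorem~\ref{thm:CM}}

We use the same definitions with $\beta=\gamma$ and $\rho=\theta$. The form of the kernel entered the preceding proof only through~\eqref{half} and~\eqref{middle}, and the remaining steps need only $0<\beta<1<\rho$. The estimate~\eqref{older} still holds, because $\beta>1-\gamma$. For $\ell_k<m\le N$ it gives
$$\sum_{n=1}^Np(m,n)f_{k+1}(n)\le\kappa K\Big(\frac Nm\Big)^\gamma\Big(\frac{\ell_{k+1}}N\Big)^{1-\gamma}=\kappa KA^{1-2\gamma}f_k(m),$$
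which implies~\eqref{half} for large $A$. If $v_i>\ell_i\ge\sqrt N$ and $w_j>\ell_j\ge\sqrt N$, then $2\gamma-1\le\gamma$ gives
$$p(v_i,w_j)\le\kappa\,\big(\sqrt N/v_i\big)^\gamma\big(\sqrt N/w_j\big)^\gamma\le\kappa\,f_i(v_i)\,f_j(w_j),$$
which is~\eqref{middle}. Hence~\eqref{tail} holds with $\rho=\theta$, as required.\qed

\begin{thebibliography}{DMM12}

\bibitem[CGH19]{CGH19}
F.~Caravenna, A.~Garavaglia, and R.~van~der Hofstad.
\newblock Diameter in ultra-small scale-free random graphs.
\newblock {\em Random Structures \& Algorithms}, 54:444--498, 2019.

\bibitem[CL03]{CL03}
F.~Chung and L.~Lu.
\newblock The average distance in a random graph with given expected degrees.
\newblock {\em Internet Mathematics}, 1:91--113, 2003.

\bibitem[DHH10]{DHH10}
S.~Dommers, R.~van~der Hofstad, and G.~Hooghiemstra.
\newblock Diameters in preferential attachment models.
\newblock {\em Journal of Statistical Physics}, 139:72--107, 2010.

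\bibitem[DMM12]{DMM12}
S.~Dereich, C.~M\"onch, and P.~M\"orters.
\newblock Typical distances in ultrasmall random networks.
\newblock {\em Advances in Applied Probability}, 44:583--601, 2012.
\newblock Numbering refers to the 2011 preprint, arXiv:1102.5680.

\bibitem[GGM22]{GGM22}
P.~Gracar, A.~Grauer, and P.~M\"orters.
\newblock Chemical distance in geometric random graphs with long edges and scale-free degree distribution.
\newblock {\em Communications in Mathematical Physics}, 395:859--906, 2022.

\bibitem[HHZ07]{HHZ07}
R.~van~der Hofstad, G.~Hooghiemstra, and D.~Znamenski.
\newblock Distances in random graphs with finite mean and infinite variance degrees.
\newblock {\em Electronic Journal of Probability}, 12:703--766, 2007.

\bibitem[Hof24]{H24}
R.~van~der Hofstad.
\newblock {\em Random graphs and complex networks, Volume 2}.
\newblock Cambridge University Press, 2024.

\bibitem[JK20]{JK20}
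J.~Jorritsma and J.~Komj\'athy.
\newblock Weighted distances in scale-free preferential attachment models.
\newblock {\em Random Structures \& Algorithms}, 57:823--859, 2020.

\bibitem[JK22]{JK22}
J.~Jorritsma and J.~Komj\'athy.
\newblock Distance evolutions in growing preferential attachment graphs.
\newblock {\em Annals of Applied Probability}, 32:4356--4397, 2022.

\bibitem[JLM19]{JLM19}
E.~Jacob, A.~Linker, and P.~M\"orters.
\newblock Metastability of the contact process on fast evolving scale-free networks.
\newblock {\em Annals of Applied Probability}, 29:2654--2699, 2019.

\bibitem[NR06]{NR06}
I.~Norros and H.~Reittu.
\newblock On a conditionally Poissonian graph process.
\newblock {\em Advances in Applied Probability}, 38:59--75, 2006.

\end{thebibliography}

\end{document}
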